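\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\pa}{\partial}
\newcommand{\I}{{\textstyle\int}}
\numberwithin{equation}{section}

\title{\bf On the complete classification\\ of the integrable two-dimensional lattices\\ via Lie-Rinehart algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the nonlinear lattices $u_{n,xy}=f(u_{n+1},u_n,u_{n-1},u_{n,x},u_{n,y})$ which depend on both neighbours and admit Darboux integrable reductions of arbitrarily large length. No special form of $f$ is assumed, and the equations at the ends of the reductions are arbitrary. Every such lattice is equivalent, by a point transformation, to one of the six known lattices of Toda type. The proof rests on an explicit solution of the first integrability condition and on a trace identity in the characteristic Lie-Rinehart algebra.
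\end{abstract}

\section{Introduction}

This article is devoted to the classification of the integrable lattices
\begin{equation}\label{eq0}
u_{n,xy}=f(u_{n+1},u_n,u_{n-1},u_{n,x},u_{n,y}),\qquad -\infty<n<\infty .
\end{equation}
The function $f$ is meromorphic in a polydisc $U^3\times U'\times U''\subset\mathbb C^5$, so poles at $u_{n\pm1}=u_n$ are allowed. All statements are local, and we shrink the three discs when necessary. We assume that
\begin{equation}\label{two}
\frac{\pa f}{\pa u_{n+1}}\not\equiv0,\qquad \frac{\pa f}{\pa u_{n-1}}\not\equiv0 .
\end{equation}
Otherwise \eqref{eq0} is a triangular chain of scalar equations.

Higher symmetries of such lattices are nonlocal, which makes them hard to use for classification \cite{MY}. Habibullin and Kuznetsova proposed to use Darboux integrable reductions instead \cite{H13,HK}. We adopt a weak form of their requirement.

\medskip
{\bf Definition 1.} {\it The lattice \eqref{eq0} is called integrable if for arbitrarily large $N$ there are analytic functions $f^{(1)}$, $f^{(2)}$, possibly depending on $N$, for which the following system is Darboux integrable:}
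\begin{equation}\label{cut}
\begin{aligned}
u_{1,xy}&=f^{(1)}(u_2,u_1,u_{1,x},u_{1,y}),\\
u_{n,xy}&=f(u_{n+1},u_n,u_{n-1},u_{n,x},u_{n,y}),\qquad 1<n<N,\\
u_{N,xy}&=f^{(2)}(u_N,u_{N-1},u_{N,x},u_{N,y}).
\end{aligned}
\end{equation}

Here a $y$-integral is a function $I(x,y,\bar u,\bar u_x,\bar u_{xx},\dots)$ with $D_yI=0$, where $\bar u=(u_1,\dots,u_N)$. Darboux integrability means that there are $y$-integrals $I_1,\dots,I_N$ such that all $D_x^kI_j$ are independent as functions of $\bar u,\bar u_x,\dots$, and that the same holds with $x$ and $y$ interchanged. A lattice integrable in the sense of \cite{HK}, \cite{HKS}, \cite{FHKN} or \cite{HS} satisfies Definition~1.

The known examples are the following (see \cite{ShY97,Fer}):
\begin{align*}
u_{n,xy}&=e^{u_{n+1}-2u_n+u_{n-1}},\tag{E1}\\
u_{n,xy}&=e^{u_{n+1}}-2e^{u_n}+e^{u_{n-1}},\tag{E2}\\
u_{n,xy}&=e^{u_{n+1}-u_n}-e^{u_n-u_{n-1}},\tag{E3}\\
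u_{n,xy}&=(u_{n+1}-2u_n+u_{n-1})\,u_{n,y},\tag{E4}\\
u_{n,xy}&=(e^{u_{n+1}-u_n}-e^{u_n-u_{n-1}})\,u_{n,y},\tag{E5}\\
u_{n,xy}&=\Big(\frac1{u_n-u_{n-1}}-\frac1{u_{n+1}-u_n}\Big)u_{n,x}u_{n,y}.\tag{E6}
\end{align*}
Each of them has Darboux integrable reductions \eqref{cut} of arbitrary length; see \cite{ShY81,HK,HS} and the summary in \cite[\S\S2, 3]{GH}.

Earlier classification results concern special forms of $f$. Lattices affine in each of $u_{n,x}$, $u_{n,y}$ were studied in \cite{PH,K19,HK}. The additional lattice found there was reduced to (E6) by a non-autonomous point transformation in \cite{GH}. Necessary conditions for $f=f(u_{n+1},u_n,u_{n-1})$ were obtained in \cite{HKS}. Another subclass was treated in \cite{FHKN}, under the further requirement that the dispersionless limit be integrable. For general $f$ a first integrability condition was derived in \cite{HK}, but it was not solved. The general problem is stated as open in \cite{FHKN,HS,GH}. We solve it as follows.

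\begin{theorem}\label{main}
Let the lattice \eqref{eq0}, \eqref{two} be integrable. Then either a substitution $u_n\to\chi(u_n)$ makes it linear with constant coefficients, or it is reduced to one of {\rm(E1)--(E6)} by a point transformation $u_n=\Phi_n(x,y,\tilde u_n)$, a rescaling of $x$ and, possibly, the interchange $x\leftrightarrow y$.
\end{theorem}

In particular, every integrable lattice is affine in each of $u_{n,x}$ and $u_{n,y}$. Under the original definition of \cite{HK} the linear case does not occur (Remark~1). The proof does not rely on the earlier partial classifications.

\section{Some general properties of the characteristic algebras}

Put $p_n=u_{n,x}$, and write $u,u_\pm,p,q$ for $u_0,u_{\pm1},u_{0,x},u_{0,y}$. For a function $g$ of these variables, $g_n$ is its shift by $n$ sites, while $g_u,g_\pm,g_p$ are its partial derivatives. Let $K$ be the field of meromorphic functions of finitely many of the variables $u_n,u_{n,x},u_{n,xx},\dots$. We write $D=D_x$ and $\nabla Z=[D,Z]$.

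For $g\in K$ put $g(\xi)=\sum_kD^k(g)\xi^k/k!$ and $\I g=\int_0^\xi g(\xi)\,d\xi$. A vector field $Z$ is determined by the formal series $Zu_n(\xi)$. Its {\it order} is the least power of $\xi$ occurring in them. For a series $\chi$, the symbol $\chi\pa_n$ denotes the field with $Zu_n(\xi)=\chi$ and $Zu_j(\xi)=0$ for $j\ne n$. In particular, $\pa_n=\pa/\pa u_n$. On these series $\nabla$ acts as $D-\pa_\xi$.

For a constant $q$ let $Y_n(q)=v\,\pa_n$, where
\[
v_\xi=f\big(u_{n+1}(\xi),u_n(\xi),u_{n-1}(\xi),p_n(\xi),v\big),\qquad v|_{\xi=0}=q .
\]
Then $D_y$ acts on $K$ as $\sum_nY_n(u_{n,y})$, and
\begin{equation}\label{nablaY}
\nabla Y_0(q)=-f\,\pa_qY_0(q).
\end{equation}
Let $\cE_n$ be the $K$-span of the differences $Y_n(q)-Y_n(q')$, and let $R=\sum_nY_n(q^0)$ for a fixed $q^0$. Denote by $\cL$ the smallest $K$-space which contains all $\cE_n$ and is closed under commutators and under $\ad R$. This is the local part of the characteristic algebra. It does not change if we add an element of $\cE_n$ to the $n$-th term of $R$, for every $n$. We write $\langle Z_1,\dots,Z_r\rangle$ for the Lie-Rinehart algebra generated over $K$ by $Z_1,\dots,Z_r$.

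\begin{lemma}\label{fin}
For an integrable lattice, the spaces $\cE_n$ and all the algebras $\langle Z_1,\dots,Z_r\rangle$ with $Z_i\in\cL$ have finite dimension over $K$.
\end{lemma}

{\it Proof.} The fields in question are built from finitely many equations of the lattice. After a shift, these are interior equations of a Darboux integrable system \eqref{cut}. The relations $D_yD^kI_j=0$ hold for all values of $\bar u_y$. Taking differences and commutators, we see that our fields annihilate all $D^kI_j$. Let $l$ bound the orders of the $I_j$. On the jets of order at most $k$ the rank of the fields is at most $N(k+1)-N(k-l+1)=Nl$. This bound does not depend on $k$, and it extends to the whole polydisc by analytic continuation. $\square$

\medskip
From now on we use only Lemma~\ref{fin} and its analogue in the other direction. Two elementary facts will be applied repeatedly.
\begin{itemize}
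\item[(A)] A finite-dimensional $K$-space does not contain nonzero fields of arbitrarily high order.
\item[(B)] Let $D\lambda+g\lambda=\tilde g$ in $K$, where $g,\tilde g$ contain no derivatives except $p_j$, $j\in J$. Then $\lambda$ depends only on $u_j$, $j\in J$. In particular, a nonzero function of the $u_n$ alone is not a total derivative.
\end{itemize}
To prove (B), look at the highest derivative of each $u_j$ in $\lambda$.

Suppose that $\nabla Z_i+\omega_iZ_i\in\sum_{j<i}KZ_j$ for $i=1,\dots,r$. Order the commutator monomials lexicographically by the numbers of occurrences of $Z_r,Z_{r-1},\dots,Z_1$, and keep those which are independent of the preceding ones. We call the result a {\it monomial basis} of $\langle Z_1,\dots,Z_r\rangle$. By the Leibniz rule $\nabla$ is triangular in this basis. Its trace is $-\sum k_i\omega_i$, where $k_i$ is the total number of occurrences of $Z_i$ in the basis.

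\begin{lemma}\label{trace}
Let $\nabla Z=-\sum g^iZ_i$, and let $\cN$ be a finite-dimensional $K$-space of fields which contains the $Z_i$ and is stable under $\nabla$, $\ad Z$ and all $\ad Z_i$. In a fixed basis of $\cN$ put $\tau=-\tr\nabla$ and $t(W)=\tr\ad W$. Then
\begin{equation}\label{tr}
D\,t(Z)+Z(\tau)+\sum g^i\,t(Z_i)=\sum Z_i(g^i).
\end{equation}
If $\cN_0\subset\cN$ is another such space and the traces are taken on $\cN/\cN_0$, then \eqref{tr} holds with zero right-hand side.
\end{lemma}

{\it Proof.} In the basis we have $\nabla=D+\Gamma$ and $\ad Z=Z+\Lambda$. The matrix of $[\nabla,\ad Z]$ is $D\Lambda-Z\Gamma+[\Gamma,\Lambda]$, with trace $Dt(Z)+Z(\tau)$. By the Jacobi identity this operator equals $-\sum\ad(g^iZ_i)$. Since $\ad(gZ_i)W=g[Z_i,W]-W(g)Z_i$, the trace of $\ad(gZ_i)$ is $g\,t(Z_i)-Z_i(g)$. This gives \eqref{tr}. The last statement follows by subtraction. $\square$

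\medskip
For the exponential systems of \cite{ShY81}, \eqref{tr} becomes the familiar fact that the sum of the positive roots takes the value $2$ on each simple coroot.

\section{Solution of the first integrability condition}

\begin{lemma}\label{first}
There is a change of variable $q=\phi(u,w)$ which takes \eqref{eq0} to the form
\begin{equation}\label{w}
u_y=\phi(u,w),\qquad w_x=Aw+B,
\end{equation}
where $A,B$ are functions of $u_+,u,u_-,p$. Moreover, $Y_0$ is a finite sum
\[
Y_0=\sum_\nu\sum_{j=0}^{m_\nu}w^je^{\nu w}Z_{\nu j},
\]
and the fields $Z_{\nu j}$ with $(\nu,j)\ne(0,0)$ form a basis of $\cE_0$. One of two cases holds:

{\rm(i)} some $\nu\neq0$ occurs, and $A=0$;

{\rm(ii)} only $\nu=0$ occurs, and $\phi$ is a polynomial in $w$ of degree $m=m_0\ge1$.
\end{lemma}

{\it Proof.} The components of $Y_0(q)$ are the functions $(D+f\pa_q)^kq$. By Lemma~\ref{fin} they span, together with $1$, a finite-dimensional $K$-space of functions of $q$. This space is stable under $D+f\pa_q$. Choose points $q^j$ and a basis $e_i$ with $e_i(q^j)=\delta_{ij}$. Then
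\[
De_i=-f\,\pa_qe_i+\sum_j(f\,\pa_qe_i)|_{q=q^j}\;e_j .
\]
The only $x$-derivative in $f$ is $p$. Comparing the highest derivatives as in (B), we get $e_i=e_i(u,q)$. Let $V(u)$ be the $\mathbb C$-span of the functions $e_i(u,\cdot)$. For all values of $u_\pm$ and $p$, the operator $p\,\pa_u+f\pa_q$ maps each $e_i$ into $V(u)$.

Fix generic values of $u_\pm$ and $p\ne0$, and let $w(u,q)$ be a first integral of the resulting vector field. In the variables $(u,w)$ we have $\pa_ue_i\in V(u)$. Hence $V(u)$ is a fixed space $V$ of functions of $w$. For arbitrary $u_\pm,p$ the operator becomes $p\,\pa_u+\Xi\,\pa_w$, where $\Xi\,\pa_w$ lies in the Lie algebra $\mathfrak a$ of the vector fields preserving $V$.

The algebra $\mathfrak a$ is nonzero by \eqref{two}. It has finite dimension, because $V$ contains a nonconstant function. By Lie's theorem \cite[Ch.~2]{Olver}, in a suitable local coordinate $w$ it is spanned by the first one, two or three of the fields $\pa_w$, $w\pa_w$, $w^2\pa_w$. Stability under $\pa_w$ shows that $V$ has a basis $w^je^{\nu w}$, $0\le j\le m_\nu$. If $w\pa_w\in\mathfrak a$, then $V$ consists of polynomials, and so $w^2\pa_w\notin\mathfrak a$. This gives \eqref{w} and the two cases. The fields $Z_{\nu j}$ with $(\nu,j)\ne(0,0)$ are independent, since the components of $Y_0$ and $1$ span $K\otimes V$. $\square$

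\medskip
Relation \eqref{nablaY} now reads
\begin{equation}\label{nablaZ}
\nabla Z_{\nu j}=-(\nu B+jA)Z_{\nu j}-(j+1)BZ_{\nu,j+1}.
\end{equation}
Take $Z=Z_{\nu,m_\nu}$, with $\nu\ne0$ in case (i). Then $\nabla Z=-\omega Z$ with $\omega=\nu B+m_\nu A$, so $Z(D^ku)=(D+\omega)^kZu$. Hence $Zu$, which is a function of $u$, is not zero. Put $S_0=Z/Zu$ and $b=\omega+D\ln Zu$. For the shifts of $S_0$ we have
\begin{equation}\label{S}
S_n=e^{\int b_n}\pa_n\in\cE_n,\qquad \nabla S_n=-b_nS_n,\qquad S_nu_n=1,\qquad S_np_n=b_n .
\end{equation}
A substitution $\tilde u=\chi(u)$ gives
\begin{equation}\label{change}
\tilde S_0=S_0/\chi',\qquad \tilde b=b+D\ln\chi',\qquad \chi'\tilde S_0\tilde b=S_0b+(D+b)(\chi''/\chi').
\end{equation}
We say that the lattice is of the {\it first kind} in the direction $y$ if $b$ depends on $u_+$ or $u_-$. This always holds in case (i). Otherwise the lattice is of the {\it second kind}.

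Write $g\sim\tilde g$ if $g-\tilde g\in(D+b)K$. The next lemma generalizes the computation with the first test sequence of \cite{HK}.

\begin{lemma}\label{string}
Let $\cN_0\ni S_0$ be a finite-dimensional space stable under $\nabla$ and $\ad S_0$. Let $W\in\cL\setminus\cN_0$ satisfy $\nabla W\equiv-\omega W$ modulo $\cN_0$. Let $M\ge1$ be the dimension of the span of the fields $(\ad S_0)^kW$, $k\ge0$, modulo $\cN_0$. Then
\[
\tfrac{M-1}2\,S_0b+S_0\omega\sim0 .
\]
\end{lemma}

{\it Proof.} The first $M$ fields form a basis of the quotient. In this basis $\nabla$ is triangular, with diagonal entries $-(\omega+kb)$. Apply Lemma~\ref{trace} with $Z=S_0$. $\square$

\section{Classification of the lattices of the first kind}

\subsection{The algebra generated by three neighbouring operators}

Lemma~\ref{string} with $\cN_0=KS_0$ and $W=S_{\pm1}$ gives integers $M,L\ge1$ such that
\begin{equation}\label{ML}
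\pa_0b_1\sim-\tfrac{M-1}2S_0b,\qquad \pa_0b_{-1}\sim-\tfrac{L-1}2S_0b .
\end{equation}
Suppose that $b_+\ne0$; the case $b_-\neq0$ is symmetric. If $\pa_0b_{-1}=(D+b)\lambda$, then $\lambda=\lambda(u,u_-)$ by (B). Differentiation in $u_+$ gives $\lambda=0$, which contradicts $b_+\ne0$. Hence $\pa_0b_{-1}\not\sim0$, so $S_0b\not\sim0$ and $L\ge2$. The last inequality means that $[S_0,S_{-1}]\notin KS_0+KS_{-1}$. Shifting it, we get $M\ge2$. Then \eqref{ML} shows that $b_-\ne0$ as well.

In a monomial basis of $\cN=\langle S_{-1},S_0,S_1\rangle$ we have $\tau=\sum k_nb_n$ with $k_n\ge1$. Lemma~\ref{trace} for $Z=S_n$ and the shifts of \eqref{ML} give
\begin{equation}\label{k}
2k_n-(M-1)k_{n+1}-(L-1)k_{n-1}=2,\qquad n=0,\pm1,\quad k_{\pm2}=0 .
\end{equation}
Eliminating $k_{\pm1}$, we find $\big(2-(M-1)(L-1)\big)k_0=M+L$. Therefore
\[
M=L=2,\qquad k_0=4,\qquad k_{\pm1}=3 .
\]
This is the standard positivity test for Cartan matrices of finite type \cite[Ch.~4]{Kac}. The fields $S_0$, $S_{\pm1}$, $[S_0,S_{\pm1}]$ are independent, as their values on $u_n$ and $p_{\pm1}$ show. By the values of $k_n$, the basis has exactly one more element, and it contains each generator once.

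We shall use Lemma~\ref{string} in the following form. Since $S_0D\chi(u)\sim0$ and $S_0b\not\sim0$,
\begin{equation}\label{theta}
\omega=\theta b+D\chi(u),\quad\theta\in\mathbb C\qquad\Longrightarrow\qquad \theta\ \text{is real and}\ \theta\le0 .
\end{equation}

\subsection{Dependence on $u_y$}

Let us show that $\cE_0=KS_0$. Recall that $S_0$ is proportional to $Z_{\nu,m_\nu}$. If the basis of $\cE_0$ contained $Z_{\nu,m_\nu-1}$, then by \eqref{nablaZ} this field would have $\theta=1$ in case (i) and $\theta=(m-1)/m>0$ in case (ii). Both contradict \eqref{theta}.

It remains to exclude, in case (i), a basis element $W=Z_{\nu',m_{\nu'}}$ with $\nu'\ne\nu$. For such an element \eqref{theta} gives $\theta=\nu'/\nu\le0$. Now apply Lemma~\ref{string} at the site $1$, with $\cN_0=KS_1$. Together with \eqref{ML} it shows that $\theta$ is a nonnegative integer. Thus $\nu'=0$ and $\nabla W=0$. The field $W'=[S_1,W]$ then satisfies $\nabla W'\equiv-b_1W'$ modulo $KS_1$, so $W'\in KS_1$ by \eqref{theta}. This is impossible, because $W'u_1=0$ and $W'p_1=-Wb_1\ne0$.

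Consequently $Y_0(q)-Y_0(q')=(q-q')S_0$, that is, $f=bq+d(u_+,u,u_-,p)$. Take $R=\sum Y_n(0)$, so that $\nabla R=-\sum d_nS_n$. For $W=[S_0,R]$ we have, modulo $S_0$ and $S_{\pm1}$,
\begin{equation}\label{SR}
\nabla W\equiv-bW-d_1[S_0,S_1]-d_{-1}[S_0,S_{-1}].
\end{equation}
By \eqref{theta}, $W\in\cN$. Expand $W$ in the monomial basis and substitute into \eqref{SR}. The coefficient $\lambda$ of the triple commutator satisfies $D\lambda=(b_1+b_{-1})\lambda$. It vanishes, since $b_1$ depends on $u_2$ and, by (B), $\lambda$ does not. If $-s_1$ is the coefficient of $[S_0,S_1]$, then $d_1=Ds_1-b_1s_1$, and $s_1=s(u_1)$ by (B). So the lattice is
\begin{equation}\label{bs}
u_{xy}=b\,(u_y-s(u))+s'(u)u_x .
\end{equation}

The field $X=R+\sum s(u_n)S_n$ commutes with $D$, so it is the prolongation of the point field $\sum s(u_n)\pa/\pa u_n$. We have $\nabla[S_0,X]=-b[S_0,X]+X(b)S_0$. By \eqref{theta}, $[S_0,X]\in KS_0$, and evaluation on $u$ gives $[S_0,X]=s'(u)S_0$. Hence $X(b)=Ds'(u)$. For the flow $\Phi_t$ of $s(u)\pa_u$ this integrates to $b[\Phi_t(u)]=b[u]+D\ln\Phi_t'(u)$. Therefore the substitution $u_n=\Phi_y(\tilde u_n)$ takes \eqref{bs} to $u_{xy}=b\,u_y$ with the same function $b$.

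\subsection{Determination of the coefficient $b$}

Since $M=L=2$ and commutators of the $S_n$ annihilate all $u_j$, we have
\[
[S_0,[S_0,S_1]]=\lambda[S_0,S_1],\qquad [S_0,[S_0,S_{-1}]]=\mu[S_0,S_{-1}].
\]
Evaluation on $p_{\pm1}$ gives $\pa_0^2b_1=\lambda\,\pa_0b_1$ and $\pa_0^2b_{-1}=\mu\,\pa_0b_{-1}$. Lemma~\ref{trace} for the span of $S_0,S_1,[S_0,S_1]$ gives $(D+b)\lambda+S_0b+2\pa_0b_1=0$, and there is a similar relation for $\mu$. By (B), $\lambda=\lambda(u,u_+)$ and $\mu=\mu(u,u_-)$. Separating the variables, we obtain functions $\rho(u,u_+)$, $\sigma(u,u_-)$ such that
\begin{gather}
\pa_0b_1=-\tfrac12\lambda_+p_1+\rho,\qquad \pa_0b_{-1}=-\tfrac12\mu_-p_{-1}+\sigma,\label{b1}\\
\lambda_up+\lambda b+b_u+bb_p+2\rho=0,\qquad \mu_up+\mu b+b_u+bb_p+2\sigma=0,\label{b2}\\
\lambda_{u+}=\lambda\lambda_+,\qquad\rho_u=\lambda\rho,\qquad\mu_{u-}=\mu\mu_-,\qquad\sigma_u=\mu\sigma.\label{b3}
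\end{gather}
In particular $b_{+-}=0$. The difference of the equations \eqref{b2} is
\begin{equation}\label{b4}
(\lambda-\mu)_up+(\lambda-\mu)b=2(\sigma-\rho).
\end{equation}

{\it Case $\lambda_+=\mu_-=0$.} By \eqref{b1}, $b_\pm$ do not depend on $p$. Differentiating the first equation \eqref{b2} in $u_-$ and $p$, we get $b_{pp}=0$. By \eqref{change} we may assume $b_p=0$, and then $\lambda,\mu$ are constant. Equations \eqref{b2}, \eqref{b3} give $b_{u-}=-\lambda b_-$ and $b_{--}=\lambda b_-$, and similarly for $b_+$. Hence
\[
b_-=C_1e^{\lambda(u_--u)},\qquad b_+=C_2e^{\mu(u_+-u)},\qquad C_1C_2\ne0 .
\]
Differentiation of the first equation \eqref{b2} in $u_+$ gives $(\lambda-\mu)b_+=2\lambda C_1e^{\lambda(u-u_+)}$. If $\lambda=0$, then $\mu=0$ and $b_u=-2C_1=-2C_2$. If $\lambda\ne0$, then $\mu=-\lambda$, $C_1=C_2$, and $b$ is found from \eqref{b4}. Thus
\begin{equation}\label{b45}
b=C(u_+-2u+u_-)+C'\qquad\text{or}\qquad b=C\big(e^{\mu(u_+-u)}-e^{\mu(u-u_-)}\big).
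\end{equation}
The constant $C'$ is removed by adding a multiple of $n^2$ to $u_n$. Rescaling then gives (E4) and (E5).

{\it Case $\lambda_+\ne0$ or $\mu_-\ne0$.} Now $\lambda\neq\mu$, and \eqref{b4} gives $b=\alpha p+\gamma$ with $\alpha=-(\ln(\lambda-\mu))_u$. If $\lambda_+\ne0$, then $\alpha_-\ne0$ by \eqref{b1}, so $\mu_-\ne0$. The converse is symmetric. By \eqref{b3}, $\lambda_u-\lambda^2/2=\epsilon(u)$ and $\mu_u-\mu^2/2=\tilde\epsilon(u)$. Hence
\[
\alpha=-\frac{\lambda+\mu}2-\frac{\epsilon-\tilde\epsilon}{\lambda-\mu},
\]
and $\alpha_{+-}=0$ forces $\epsilon=\tilde\epsilon$. Under $u=\chi(\tilde u)$ the function $\lambda=\pa_0\ln\pa_0b_1$ becomes $\chi'\lambda+\chi''/\chi'$. So $\epsilon$ becomes $\chi'^2\epsilon$ plus the Schwarzian derivative of $\chi$, and we may assume $\epsilon=0$. Then
\[
\lambda=\frac2{\zeta-u},\qquad\mu=\frac2{\eta-u},\qquad\alpha=\frac1{u-\zeta}+\frac1{u-\eta},\qquad \zeta=\zeta(u_+),\quad\eta=\eta(u_-).
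\]
The coefficient of $p_1$ in \eqref{b1} gives
\[
\frac{\eta'(u)}{(u_+-\eta(u))^2}=\frac{\zeta'(u_+)}{(\zeta(u_+)-u)^2}.
\]
Integration in $u$ shows that $\eta$ is a M\"obius map. Comparison of the poles gives $\zeta=\eta^{-1}$.

By \eqref{b3} we can write $\rho=-\hat r(\zeta)/(\zeta-u)^2$ and $\sigma=-\check r(\eta)/(\eta-u)^2$. Define $r,\tilde r$ by $\hat r\circ\zeta=r\zeta'$ and $\check r\circ\eta=\tilde r\eta'$. Then \eqref{b1} gives
\[
\gamma=\frac{r(u)}{\eta-u}+\frac{\tilde r(u)}{\zeta-u}+\gamma^0(u),
\]
and \eqref{b4} becomes an identity in the independent variables $\zeta,\eta,u$:
\[
(\eta-\zeta)\big[r(u)(\zeta-u)+\tilde r(u)(\eta-u)+\gamma^0(u)(\zeta-u)(\eta-u)\big]
=\hat r(\zeta)(\eta-u)^2-\check r(\eta)(\zeta-u)^2 .
\]
So $\hat r$ and $\check r$ are polynomials of degree at most two. Setting in turn $\zeta=\eta$, $\zeta=u$ and $\eta=u$, we get $\hat r=\check r=\tilde r=r$. The derivative in $\zeta$ at $\zeta=u$ gives $\gamma^0=r'$. Thus
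\begin{equation}\label{b6}
b=\Big(\frac1{u-\eta^{-1}(u_+)}+\frac1{u-\eta(u_-)}\Big)(p-r(u))+r'(u),
\end{equation}
where $\deg r\le2$ and $\eta$ preserves the field $r(u)\pa_u$. The flow $\Psi_t$ of this field consists of M\"obius maps commuting with $\eta$. Every M\"obius map $h$ satisfies
\[
\frac{h'(v)}{h(v)-h(\tilde v)}=\frac1{v-\tilde v}+\frac{h''(v)}{2h'(v)} .
\]
Hence the substitution $u_n=\Psi_x(\eta^n(\tilde u_n))$, where $\eta^n$ is the $n$-th iterate, takes $u_{xy}=bu_y$ to (E6). It extends the substitution found in \cite{GH}. We have proved the following.

\begin{theorem}\label{kind1}
After a substitution $u_n\to\chi(u_n)$, an integrable lattice of the first kind in the direction $y$ has the form \eqref{bs}, with $b$ given by \eqref{b45} or \eqref{b6}. It is equivalent to {\rm(E4)}, {\rm(E5)} or {\rm(E6)}.
\end{theorem}

\section{Classification of the lattices of the second kind}

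In this section the lattice is of the second kind in both directions. A bar marks the objects attached to the direction $x$. Case (ii) of Lemma~\ref{first} holds, $b=b(u,p)$, and $B_\pm\ne0$. The fields $S_n$ commute. We denote by $\cS$ the $K$-span of a sufficiently large finite set of them.

An affine change of $w$, with coefficients depending on $u$, gives
\[
\phi=w^m+\phi_{m-2}(u)w^{m-2}+\dots,\qquad A=b/m .
\]
For $m\ge2$ let $T_n\in\cE_n$ be the shifts of $Z_{0,m-1}$. By \eqref{nablaZ},
\begin{equation}\label{T}
\nabla T_n=-\tfrac{m-1}m\,b_nT_n-mB_nS_n,\qquad T_nu_n=0,\qquad T_np_n=mB_n .
\end{equation}
Let $R$ be the sum of the shifts of $Z_{00}$. For $m=1$ we have $\nabla R=-\sum B_nS_n$, $Ru_n=0$ and $Rp_n=B_n$.

\subsection{Choice of the dependent variable}

\begin{lemma}\label{coord}
Let $T$ stand for $R$ if $m=1$, and for any $T_n$ if $m\ge2$. The variable $u$ can be chosen so that $S_0b=0$ and one of the following holds:

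{\rm(a)} $b=0$, and $B$ is a quasi-polynomial in $u_+,u,u_-$ with constant exponents;

{\rm(b)} $b$ is not a total derivative, $(\ad S_0)^kT=0$ for large $k$, and $B$ is a polynomial in $u_+,u_-$.
\end{lemma}

{\it Proof.} Let $W=[S_0,R]$ if $m=1$, and $W=[S_0,T_1]$ otherwise. This field annihilates all $u_n$ but not $p_1$, so $W\notin\cS$. Lemma~\ref{string} applies with $\cN_0=\cS$ and $\omega=b+\frac{m-1}mb_1$, and gives $S_0b\sim0$. By (B) and \eqref{change} we can achieve $S_0b=0$. If $b$ is a total derivative, we can achieve $b=0$.

Put $W_k=(\ad S_0)^kT$ for $k\ge1$. Now $\nabla W_k\equiv-(\omega'+kb)W_k$ modulo $\cS$, with $\omega'$ independent of $k$. Take the first relation $W_M\equiv\sum_{k<M}\lambda^{(k)}W_k$ modulo $\cS$. It is an equality, because $W_ku_n=0$. Applying $\nabla$, we get $D\lambda^{(k)}+(M-k)b\lambda^{(k)}=0$. So the coefficients are constant if $b=0$, and they vanish if $b$ is not a total derivative. Evaluation on the $p_n$ gives the statements about $B$. $\square$

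\medskip
Two observations will be needed when $b=0$. First, if fields $W_i$ satisfy $\nabla W_i\in\cS$ and $W_iu_n=0$, then a shortest relation between them modulo $\cS$ can be taken with constant coefficients. So their independence over $\mathbb C$ implies their independence over $K$ modulo $\cS$. Second, suppose that the operators $\ad\pa_n$ act on the generators by constant triangular matrices. Then they are triangular in a monomial basis, and their eigenvalues add under commutation.

\subsection{Dependence on $u_y$}

\begin{lemma}\label{m1}
$m=1$.
\end{lemma}

{\it Proof.} Suppose $m\ge2$, and choose $u$ as in Lemma~\ref{coord}.

{\it Step 1: $b$ is constant.} Consider $\cN_1=\langle S_0,T_0\rangle$ and $\cN_2=\langle S_0,T_0,S_1\rangle$. In a monomial basis of either algebra, $\tau=k_0b+k_1b_1$. Lemma~\ref{trace} for $S_0$ gives $(D+b)t(S_0)=0$. So $\kappa=t(S_0)$ is constant, and $\kappa=0$ unless $b=0$. In the identity \eqref{tr} for $T_0$, the function $t(T_0)$ depends only on $u$, by (B). Differentiating this identity in $u_\pm$, we obtain
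\begin{equation}\label{SB}
S_0B_\pm=\Big(\kappa+\big(k_0-\tfrac{m-1}m\big)b_p\Big)B_\pm .
\end{equation}

Suppose $b_p\ne0$. Then $k_0$ is the same for $\cN_1$ and $\cN_2$. Each occurrence of $S_0$ or $T_0$ in the basis increases $k_0$, so $\cN_2=\cN_1+KS_1$. Hence $W=[S_1,T_0]$ lies in $\cN_1\setminus KS_0$. It satisfies $\nabla W\equiv-(b_1+\frac{m-1}mb)W$ modulo $KS_0$. Its last nonzero coefficient $\lambda$ in the monomial basis therefore satisfies $D\ln\lambda=kb-b_1$ with a constant $k$. By (B), this forces $b=b_p(u)p+\gamma$ with a constant $\gamma$. Now $S_0b=b_u+bb_p=0$ gives $\gamma=0$. So $b$ is a nonzero total derivative, contrary to Lemma~\ref{coord}. Thus $b_p=0$, and $b=c$ is a constant.

{\it Step 2: the form of $B$.} By \eqref{SB}, $e^{-\kappa u}B_\pm$ depend only on $u_+,u_-$ and $p-cu$. Also $f_\pm=\phi_wB_\pm=\bar\phi_{\bar w}\bar B_\pm$, where $p=\bar\phi(u,\bar w)$ is polynomial in $\bar w$ and $\bar B$ does not depend on $p$. Fix $u=u^0$ and $q$ in this equality, and put $\psi(z)=\bar\phi(u^0,z)-cu^0$. We obtain
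\begin{equation}\label{Bform}
B=e^{\kappa u}\beta(u_+,u_-)\psi'(z)+B^0(u,p),\qquad p-cu=\psi(z),
\end{equation}
where $\psi$ is a nonconstant polynomial and $\beta_\pm\neq0$.

{\it Step 3: $\kappa=0$ and $\beta$ is a polynomial.} For $c\ne0$ this is already known. Let $c=0$. For a function $G(u_+,u,u_-,p)$ put $P_G=(\I G)\pa_0$. Then $T_0=mP_B$, and $P_G\in\cL$ for every $G$ in the span of $B$ and its derivatives in $u_+,u,u_-$. Suppose that such a $G$ depends on a neighbour. As in \eqref{SB}, Lemma~\ref{trace} for $P_G$ gives
\begin{equation}\label{kappa}
t(\pa_0)=\kappa
\end{equation}
in each of the algebras considered below.

Suppose that $\kappa=0$ and $\beta$ is not a polynomial. Then we can take $G=e^{a_1u_++a_2u_-}\psi'(z)$ with, say, $a_1\ne0$. In the algebra generated by $\cS$, $P_G$ and the shift of $P_G$ to the site $-1$, the trace $t(\pa_0)$ is a positive multiple of $a_1$. This contradicts \eqref{kappa}.

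Suppose that $\kappa\ne0$. Let $G$ be the sum of the terms of $B$ with exponent $\kappa$ in $u$. In the algebra generated by $\cS$ and $P_G$, each basis element outside $\cS$ contributes a positive multiple of $\kappa$ to $t(\pa_0)$. By \eqref{kappa} there is only one such element. Hence $G=e^{\kappa u+a_1u_++a_2u_-}G^0(p)$ with $a_1a_2\ne0$, and $B-G$ does not depend on $u_\pm$. We have
\[
Z_{0,m-2}=\Big(\tbinom m2(\I B)^2+\phi_{m-2}(u(\xi))\Big)\pa_0 .
\]
Apply $(\ad\pa_1-a_1)\ad\pa_1\ad\pa_{-1}$ to this field if $m\ge3$, and to $R$ if $m=2$. It follows that $Q=(\I G)^2\pa_0\in\cL$. This field has order two, $\nabla Q=-2GP_G$, and $[\pa_0,Q]=2\kappa Q$. So $t(\pa_0)/\kappa\ge3$ in $\langle\pa_0,P_G,Q\rangle$, which again contradicts \eqref{kappa}.

{\it Step 4: an infinite sequence.} Take $u_n,z_n,Dz_n,\dots$ as coordinates. Then $S_n=\pa/\pa u_n$, and
\[
u_n(\xi)=e^{c\xi}\big(u_n+\I e^{-c\xi}\psi(z_n)\big),\qquad
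T_0z_0(\xi)=me^{(m-1)c\xi/m}\big(\beta(u_1(\xi),u_{-1}(\xi))+\dots\big),
\]
where the omitted terms involve only the site $0$. For $\chi\in\mathbb C[[\xi]]$ let $C_n(\chi)$ be the constant field which sends $z_n(\xi)$ to $\chi$ and annihilates the other coordinates.

Consider the algebra generated by $T_0$, $T_1$ and $S_{-1},\dots,S_2$. Commuting $T_0$ and $T_1$ with the $S_n$, we find in it $C_0(e^{\nu\xi})$ and $C_1(e^{\nu\xi})$ for some constant $\nu$. Suppose it contains $C_1(\chi)\neq0$. The field $[C_1(\chi),T_0]$ acts only on $z_0(\xi)$, and sends it to an exponential in $\xi$ times
\[
\beta_+(u_1(\xi),u_{-1}(\xi))\,\I e^{-c\xi}\chi\,\psi'(z_1).
\]
Both $\beta_+$ and $\psi'$ are nonzero polynomials. Commutators with $S_{\pm1}$ turn the first into a nonzero multiple of an exponential, and then commutators with $C_1(e^{\nu\xi})$ do the same to the second. The result is a field $C_0(\tilde\chi)$ whose order exceeds that of $C_1(\chi)$ by one. In the same way $T_1$ leads from the site $0$ back to the site $1$. This contradicts (A). $\square$

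\medskip
By symmetry $\bar m=1$. So $f$ is affine in each of $p,q$, and $f_p,f_q$ do not depend on $u_\pm$. A substitution $u\to\chi(u)$ removes the term with $pq$, and we get
\begin{equation}\label{acb}
f=a(u)p+c(u)q+\beta(u_+,u,u_-).
\end{equation}
If $a=c=0$, then $\beta$ is a quasi-polynomial, by the proof of Lemma~\ref{coord}.

Let $c\ne0$. Then case (b) of Lemma~\ref{coord} holds in some variable $\chi(u)$. By \eqref{change}, $\lambda=\chi''/\chi'$ satisfies $c'+\lambda'p+\lambda c=0$. Hence $\lambda$ is constant and $c=Ce^{-\lambda u}$. We may take $\chi=e^{\lambda u}$, or $\chi=u$ if $\lambda=0$. All $S_n$ annihilate $J=p-\int c(u)\,du$, and $RJ=ap+\beta$. So, by (b), the function $ap+\beta$ at fixed $J$ is a polynomial in $\chi(u_+),\chi(u),\chi(u_-)$. In particular $a$ is a polynomial in $\chi(u)$.

If also $a\ne0$, the same argument in the other direction shows that $a$ is an exponential. For $\lambda=0$ it follows that $a$ is constant. For $\lambda\ne0$ it follows that $a=C'e^{k\lambda u}$ with an integer $k\ge0$. Then $\beta$ is a polynomial in $e^{\lambda u_+}$ and also in $e^{-k\lambda u_+}$ (in $u_+$ if $k=0$), which contradicts $\beta_+\ne0$. Up to the interchange $x\leftrightarrow y$, two cases remain:
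\begin{itemize}
\item[(P)] $a,c$ are constant and $\beta$ is a polynomial;
\item[(Q)] $c=0$ and $\beta$ is a quasi-polynomial but not a polynomial. Either $a=0$, or $a=Ce^{-\lambda u}$ with $\lambda\ne0$ and $\beta$ is a polynomial in $e^{\lambda u_+},e^{\lambda u},e^{\lambda u_-}$.
\end{itemize}

\subsection{The polynomial case}

We show that in case (P) the degree $d$ of $\beta$ equals one. In this subsection the coordinates are the Taylor coefficients of $v_n=e^{-c\xi}u_n(\xi)$, and $\chi\pa_n$ sends $v_n$ to $\chi$. Then $S_n=\pa_n$. The field $R'=R+a\sum u_nS_n$ acts by
\begin{equation}\label{Rprime}
R'v_n=av_n+\I e^{-c\xi}F_n(e^{c\xi}v),\qquad F_n=\beta_n+acu_n .
\end{equation}

Say that $Z$ has {\it weight} $k$ if, for all $n$ and $j$, the coefficient of $\xi^j$ in $Zv_n$ is a differential polynomial in $v$ whose monomials contain exactly $j-k$ differentiations. Weights add under commutation, and a field of weight $k$ has order at least $k$. Consider the elements of $\cL$ which are series in fields of nonnegative weights. Let $\mathcal G$ be the Lie algebra over $\mathbb C$ spanned by their lowest terms. By Lemma~\ref{fin} and (A), all commutators of sufficiently high weight formed from finitely many elements of $\mathcal G$ vanish. By \eqref{Rprime}, $\mathcal G$ contains all $\pa_n$, and $\I G$ for every derivative $G$ of positive order of $F=\sum F_n\pa_n$.

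Suppose $d\ge2$, and let $g$ be the part of $\beta$ of degree $d$. A derivative of $F$ of order $d-1$ has the form $Ev+h'$, with a constant matrix $E$ and a constant vector $h'$. For a constant vector $h$ we have
\[
[\xi^kh,\I(Ev+h')]=\xi^{k+1}Eh/(k+1).
\]
So any finitely many of these matrices generate a nilpotent associative algebra. The matrix $H_n=(\pa_n\pa_jg_i)_{ij}$, evaluated at any point, is a linear combination of them. Hence all $H_n$ and all their products are nilpotent.

The trace of $H_0H_3$ is a product of two shifts of $g_{+-}$, so $g_{+-}=0$. The trace of $H_0H_2$ is then a product of shifts of $g_{u-}$ and $g_{u+}$, so one of these vanishes. If $g_{u-}=0$, the only possible nonzero entry in the column $-1$ of $H_0$ is the diagonal one, which is a shift of $g_{u+}$. It is an eigenvalue, so $g_{u+}=0$. The other case is symmetric. Now $\tr H_0=g_{uu}=0$, and $\tr H_0H_1=0$ shows that $g_{++}=0$ or $g_{--}=0$. Reflecting $n\to-n$ if necessary, we get $g=Cu_+^d$.

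It follows that $(\ad\pa_{n+1})^dR'$ is a nonzero multiple of $(\I e^{(d-1)c\xi})\pa_n$. Subtract multiples of these fields and of $\pa_1$ from $(\ad\pa_1)^{d-1}R'$. After normalization we obtain
\[
P=\big(\I e^{(d-1)c\xi}v_1\big)\pa_0+P^0\in\cL,
\]
where $P^0$ is a constant field of order at least two. The lowest term of $[P,R']$ is $Q=[(\I v_1)\pa_0,\I F]+\xi^2h$ with a constant vector $h$. It satisfies
\[
Qv_1=\I\big(\beta_-(v_2,v_1,v_0)\,\I v_1\big)+\mathrm{const}\cdot\xi^2 .
\]
By commutators with $\pa_0$ and $\pa_2$ we replace $\beta_-$ by a nonzero polynomial in $v_1$ alone, say of degree $j$. Then we apply $(\ad\pa_1)^j$. After normalization this gives $Q'\in\mathcal G$ with
\[
Q'v_1=\I\big(\I v_1+j\xi v_1\big)+\mathrm{const}\cdot\xi^2 .
\]
By induction, $(\ad Q')^k\pa_1$ sends $v_1$ to a nonzero multiple of $\xi^{2k}$ for every $k$. This is a contradiction. Thus $d=1$ and the lattice is linear.

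\medskip
{\bf Remark 1.} In \cite{HK} the reductions are obtained by giving constant values to $u_0$ and $u_{N+1}$. For a linear lattice the reduced system is then linear. By \eqref{Rprime}, its characteristic algebra contains the fields $\xi^kE^kh$ for all $k$ and $h$, where $E=(\pa_jF_i)$ is a tridiagonal Toeplitz matrix. Darboux integrability forces $E$ to be nilpotent. For $N\ge2$ the equalities $\tr E=\tr E^2=0$ give $\beta_+\beta_-=0$. So linear lattices with \eqref{two} are not integrable in the sense of \cite{HK}.

\subsection{The exponential case}

In case (Q) we have $S_n=\pa_n$ and
\[
R=\I F+\sum_n\big(\I a(u_n)p_n\big)\pa_n,\qquad F=\sum_n\beta_n\pa_n .
\]
Write $F=\sum F^\alpha$, where $\alpha$ runs over linear forms in the $u_n$, and $F^\alpha$ is $e^\alpha$ times a polynomial field. Let $\mathcal M$ be the $\mathbb C$-span of the derivatives of $F$ of positive order. It contains every $F^\alpha$ with $\alpha\ne0$ and the derivatives of $F^0$. Polynomials in the $\ad\pa_n$ separate different exponents, and the exponents $-\lambda u_n$ of $a(u_n)$ do not occur in $F$. Hence $\I G\in\cL$ for all $G\in\mathcal M$, and $(\I a(u)p)\pa_0\in\cL$.

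Below $h$ denotes a finite constant combination of the $\pa_n$. Special cases of the next lemma appear in \cite{ShY81,HKS}.

\begin{lemma}\label{exp}
Let $0\ne e^\alpha h\in\mathcal M$, $P=\I e^\alpha h$ and $\cN_0=\cS+KP$. Let $W\in\cL\setminus\cN_0$ satisfy $\nabla W\in\cN_0$ and $[h,W]\equiv\omega(h)W$ modulo $\cN_0$, for a linear form $\omega$. Then
\[
\omega(h)=-\tfrac{M-1}2\,\alpha(h)
\]
for an integer $M\ge1$. Moreover, $M=1$ if and only if $[P,W]\in\cN_0+KW$.
\end{lemma}

{\it Proof.} We have $\nabla P=-e^\alpha h$. Let the fields $(\ad P)^kW$, $0\le k<M$, be a basis of the span of all $(\ad P)^kW$ modulo $\cN_0$. In this basis $\nabla$ is strictly triangular, and $\ad h$ has the eigenvalues $(\omega+k\alpha)(h)$. Lemma~\ref{trace} gives $Dt(P)+e^\alpha t(h)=0$. By (B), $t(h)=0$. $\square$

\medskip
For $\omega=\sum\omega^iu_i$ and $h=\sum h^i\pa_i$ put $\hat\omega(z)=\sum\omega^iz^i$ and $\hat h(z)=\sum h^iz^{-i}$. If $h_n$ are the shifts of $h$, then
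\begin{equation}\label{laurent}
\hat\omega(z)\hat h(z)=\sum_n\omega(h_n)z^n .
\end{equation}
So for nonzero $\omega$ and $h$, some $\omega(h_n)$ is nonzero.

Since $\beta$ is not a polynomial, $\mathcal M$ contains a nonzero field $e^\omega h'$ with $\omega\ne0$, together with its shifts. Let $e^\alpha h$ be any nonzero element of $\mathcal M$ of this form, with $\alpha=0$ allowed. Choose the shift so that $\omega(h)\ne0$. Then either $\omega=\alpha$, or Lemma~\ref{exp} applies to $W=\I e^\omega h'$. In both cases $\alpha(h)\ne0$.

In particular $\mathcal M$ contains no nonzero constant field, so $F^0=\delta\sum\pa_n$ with a constant $\delta$. From now on we normalize $\alpha(h)=2$. Lemma~\ref{exp} then says that
\begin{equation}\label{neg}
\omega(h)=1-M\le0 .
\end{equation}
The part of $\mathcal M$ with a given exponent $\alpha$ is one-dimensional. Indeed, otherwise it contains a common eigenvector $G$ of the $\pa_n$ modulo $e^\alpha h$. Then $W=\I G$ violates \eqref{neg} with $\omega=\alpha$. So $F-F^0$ is a sum of fields of the form $Ce^\alpha h$.

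By \eqref{two}, one of these fields is not a multiple of any $e^{\nu u_n}\pa_n$. Fix it. Then $\hat\alpha\hat h$ is not constant. Since $\beta_n$ involves only the nearest neighbours,
\[
\hat\alpha\hat h=2-(L-1)z-(M-1)z^{-1},\qquad M,L\ge1 .
\]
Let $P_n$ be the shifts of $P$. By the last statement of Lemma~\ref{exp}, $M=1$ if and only if $L=1$. Hence $M,L\ge2$. Apply Lemma~\ref{trace} to $P_n$ in the algebra generated by $\cS,P_{-1},P_0,P_1$. It gives $\sum_jk_j\alpha_j(h_n)=2$ for $n=0,\pm1$, which is the system \eqref{k}. Therefore $M=L=2$, that is,
\begin{equation}\label{factor}
\hat\alpha(z)\hat h(z)=-(1-z)^2/z .
\end{equation}

Suppose that $F$ has a term proportional to $e^\omega h'$, with $\omega(h')=2$, which is not a shift of the fixed one. By \eqref{neg}, all $\omega(h_n)$ and $\alpha(h'_n)$ are nonpositive. By \eqref{laurent}, $\hat\omega(1)\hat h(1)<0$ and $\hat\alpha(1)\widehat{h'}(1)<0$. But $\hat\alpha(1)\hat h(1)=0$ by \eqref{factor}, a contradiction. Thus
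\[
F=C\sum_ne^{\alpha_n}h_n+\delta\sum_n\pa_n .
\]

Suppose $a\ne0$. The coefficients of $\alpha$ are then nonnegative multiples of $\lambda$, so $\hat\alpha(1)\ne0$ and $\hat h(1)=0$. Take $W=(\I a(u)p)\pa_0$, for which $\omega=-\lambda u$. By \eqref{neg}, $\omega(h_n)\le0$ for all $n$, and hence $\hat\omega(1)\hat h(1)<0$. This contradiction shows that $a=0$.

Finally,
\[
W=[R,P_0]-C[P_{-1}+P_1,P_0]=\delta\,\hat\alpha(1)\,\I\xi e^\alpha h\in\cL .
\]
If this field is nonzero, it has order two and lies outside $\cS+KP_0$. Since $\nabla W\in KP_0$, it violates \eqref{neg} with $\omega=\alpha$. So $\delta\,\hat\alpha(1)=0$, and the substitution $u_n\to u_n+\delta xy$ removes $\delta$.

By \eqref{factor}, $\hat\alpha$ is a monomial times $(1-z)^j$, where $j=0$, $1$ or $2$. After a rescaling of $u$ and $x$ these three cases give (E2), (E3) and (E1), respectively. We have proved the following.

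\begin{theorem}\label{kind2}
An integrable lattice of the second kind in both directions either becomes linear after a substitution $u_n\to\chi(u_n)$, or is equivalent to {\rm(E1)}, {\rm(E2)} or {\rm(E3)}.
\end{theorem}

Theorem~\ref{kind1}, applied in either direction, and Theorem~\ref{kind2} together prove Theorem~\ref{main}.

\section{Conclusions}

Up to point transformations, (E1)--(E6) are the only nonlinear lattices \eqref{eq0}, \eqref{two} with Darboux integrable reductions of arbitrarily large length. The quasilinear form, which was an assumption in \cite{PH,K19,HK}, is a consequence of integrability. The proof uses only operators supported away from the ends of the chain, so the answer does not depend on the cut-off conditions. For the same reason it does not decide whether nonlinear end equations can make a linear lattice Darboux integrable; constant boundary values cannot.

\begin{thebibliography}{99}

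\bibitem{MY} A.V. Mikhailov, R.I. Yamilov, Towards classification of (2+1)-dimensional integrable equations. Integrability conditions I, J. Phys. A {\bf 31} (1998), 6707--6715.

\bibitem{H13} I.T. Habibullin, Characteristic Lie rings, finitely-generated modules and integrability conditions for (2+1)-dimensional lattices, Physica Scripta {\bf 87} (2013), 065005.

\bibitem{HK} I.T. Habibullin, M.N. Kuznetsova, A classification algorithm for integrable two-dimensional lattices via Lie--Rinehart algebras, Theoret. and Math. Phys. {\bf 203} (2020), 569--581; arXiv:1907.12269.

\bibitem{HKS} I.T. Habibullin, M.N. Kuznetsova, A.U. Sakieva, Integrability conditions for two-dimensional lattices, arXiv:2005.09712.

\bibitem{FHKN} E.V. Ferapontov, I.T. Habibullin, M.N. Kuznetsova, V.S. Novikov, On a class of 2D integrable lattice equations, arXiv:2005.06738.

\bibitem{HS} I.T. Habibullin, A.U. Sakieva, On integrable reductions of two-dimensional Toda-type lattices, Partial Differ. Equ. Appl. Math. {\bf 11} (2024), 100854; arXiv:2405.10666.

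\bibitem{ShY97} A.B. Shabat, R.I. Yamilov, To a transformation theory of two-dimensional integrable systems, Phys. Lett. A {\bf 227} (1997), 15--23.

\bibitem{Fer} E.V. Ferapontov, Laplace transformations of hydrodynamic-type systems in Riemann invariants, Theoret. and Math. Phys. {\bf 110} (1997), 68--77.

\bibitem{ShY81} A.B. Shabat, R.I. Yamilov, Exponential systems of type I and the Cartan matrices, Preprint, Bashkirian Branch of the USSR Academy of Sciences, Ufa, 1981.

\bibitem{GH} R.N. Garifullin, I.T. Habibullin, On the symmetry classification of integrable chains in 3D. Darboux-integrable reductions and their higher symmetries, arXiv:2512.23984.

\bibitem{PH} M.N. Poptsova, I.T. Habibullin, Algebraic properties of quasilinear two-dimensional lattices connected with integrability, Ufa Math. J. {\bf 10}:3 (2018), 86--105.

\bibitem{K19} M.N. Kuznetsova, Classification of a subclass of quasilinear two-dimensional lattices by means of characteristic algebras, Ufa Math. J. {\bf 11}:3 (2019), 109--131.

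\bibitem{Olver} P.J. Olver, Equivalence, Invariants, and Symmetry, Cambridge University Press, 1995.

\bibitem{Kac} V.G. Kac, Infinite Dimensional Lie Algebras, 3rd ed., Cambridge University Press, 1990.

\end{thebibliography}

\noindent{\bf Keywords:} Toda type lattice, Darboux integrable reduction, characteristic Lie-Rinehart algebra, trace identity, classification.

\end{document}
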